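\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\newcommand{\cp}{\mathbin{\square}}

\begin{document}

\title{\bf Treewidth of Three-Dimensional and\\ Higher-Dimensional Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact treewidth of every three-dimensional grid. In particular, the $k\times k\times k$ grid has treewidth $\lfloor(3k^2+2k)/4\rfloor$ for all $k\ge3$. We also prove a lower bound on the treewidth of every Cartesian product of connected graphs. This bound determines the treewidth of grids of arbitrary dimension, up to a factor that tends to $1$ as the sides grow.
\end{abstract}

\section{Introduction}

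A \emph{tree decomposition} of a graph $G$ assigns a \emph{bag} of vertices to each node of a tree. The ends of each edge must share a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The \emph{width} is one less than the size of a largest bag. The \emph{treewidth} $\tw(G)$ is the least width of a tree decomposition, and the \emph{pathwidth} $\pw(G)$ is the least width when the tree is a path.

In the \emph{Cartesian product} $G_1\cp\cdots\cp G_d$, two $d$-tuples of vertices are adjacent when they are adjacent in one coordinate and equal in the others. A \emph{grid} is a product of paths. We write $P_k$ for the path with $k$ vertices.

Few families of graphs with large treewidth have a known exact treewidth. Two-dimensional grids are the classical example. Lucena \cite{Luc} settled $K_n\cp K_n$, which is the line graph of $K_{n,n}$. Harvey and Wood \cite{HW} settled the line graphs of all complete graphs and regular complete multipartite graphs, by matching a bramble with a path decomposition. The square torus was completed recently by Gima, Morimoto, Okada and Otachi \cite{GMOO}. Lower bounds for general products of two graphs appear in \cite{Wood,KOY,Kaul}.

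In three dimensions the linear parameters are understood. FitzGerald \cite{Fitz} found the bandwidth of the $k\times k\times k$ grid, and Otachi and Suda \cite{OS} found the bandwidth and pathwidth of every three-dimensional grid. For treewidth, as far as we know, even the leading constant was unknown. The isoperimetric inequality of Bollob\'as and Leader \cite{BL}, applied to a $\frac23$-balanced separation, gives a lower bound of about $0.698k^2$, whereas the pathwidth is about $0.75k^2$. The loss arises because a bag can split the graph into three large parts. Our first theorem shows that branching gains nothing.

\begin{theorem}\label{thm:three}
Let $G=P_a\cp P_b\cp P_c$, where $2\le a\le b\le c$ and $c\ge3$. Then
\[
\tw(G)=\pw(G)=
\begin{cases}
ab & \text{if } c\ge a+b-2,\\[2pt]
ab-\big\lfloor\tfrac14(a+b-c-1)^2\big\rfloor & \text{otherwise.}
\end{cases}
\]
In particular, $\tw(P_k\cp P_k\cp P_k)=\lfloor(3k^2+2k)/4\rfloor$ for all $k\ge3$.
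\end{theorem}

The one excluded grid, $P_2\cp P_2\cp P_2$, has treewidth $3$ and pathwidth $4$.

For higher dimensions, let $W(k_1,\dots,k_d)$ be the largest coefficient of
\begin{equation}\label{eq:poly}
\prod_{i=1}^d\big(1+x+\dots+x^{k_i-1}\big).
\end{equation}
This is the largest number of vertices of $P_{k_1}\cp\cdots\cp P_{k_d}$ with a common coordinate sum. The next bound holds for arbitrary connected factors.

\begin{theorem}\label{thm:product}
Let $G=G_1\cp\cdots\cp G_d$, where $G_i$ is a connected graph with $k_i$ vertices, and let $W=W(k_1,\dots,k_d)$. If $S\subseteq V(G)$ and $|S|<W$, then some component of $G-S$ contains more than half of the vertices of $G-S$. Consequently $\tw(G)\ge W-1$.
\end{theorem}

For grids this bound is asymptotically exact, uniformly in the dimension.

\begin{theorem}\label{thm:grid}
Let $G=P_{k_1}\cp\cdots\cp P_{k_d}$, where $d\ge2$ and $k_1\le\dots\le k_d$, and let $W=W(k_1,\dots,k_d)$. Then
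\[
W-1\le\tw(G)\le\pw(G)\le\Big(1+\frac{2}{k_{d-1}}\Big)W.
\]
\end{theorem}

So for fixed $d$, the $d$-dimensional grid of side $k$ has treewidth $(c_d+o(1))k^{d-1}$, where $c_d$ is the density at $d/2$ of a sum of $d$ independent uniform $[0,1]$ variables. For example, $c_3=\frac34$, $c_4=\frac23$ and $c_5=\frac{115}{192}$. We do not obtain the exact treewidth for $d\ge4$.

Section~\ref{sec:havens} describes our method for exact lower bounds, and Section~\ref{sec:crosses} collects facts about two-dimensional grids. Theorems~\ref{thm:three}, \ref{thm:product} and~\ref{thm:grid} are proved in Sections~\ref{sec:three}, \ref{sec:product} and~\ref{sec:path} respectively.

We identify a component with its vertex set. For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ that have a neighbour in $X$.

\section{Havens and the Treewidth Duality Theorem}\label{sec:havens}

A \emph{haven of order $w$} in $G$ assigns a component $\beta(S)$ of $G-S$ to each set $S$ of fewer than $w$ vertices, so that $\beta(S')\subseteq\beta(S)$ whenever $S\subseteq S'$. Havens, like brambles, are dual to tree decompositions, by a theorem of Seymour and Thomas \cite{ST}.

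\begin{theorem}[Treewidth Duality Theorem]\label{thm:dual}
The maximum order of a haven in a graph $G$ is $\tw(G)+1$.
\end{theorem}

The natural haven in a three-dimensional grid has order one less than we need. The following variant of the easy half of Theorem~\ref{thm:dual} recovers the missing unit.

\begin{lemma}\label{lem:upgrade}
Let $\beta$ be a haven of order $w$ in $G$. Suppose that for every set $S$ of exactly $w$ vertices, some component $X$ of $G-S$ satisfies $N(X)=S$ or $\beta(N(X))=X$. Then $\tw(G)\ge w$.
\end{lemma}

\begin{proof}
Suppose $G$ has a tree decomposition whose bags have size at most $w$. We may assume that no bag is contained in an adjacent bag. For each edge $e$ of the tree, the intersection $S_e$ of its two bags then has size less than $w$. Direct $e$ towards the side that contains $\beta(S_e)$. Some node has no outgoing edge; let $S$ be its bag.

Each component $X$ of $G-S$ lies beyond an edge $e$ at this node, and $N(X)\subseteq S_e\subseteq S$. Thus $X$ is a component of $G-S_e$, and $X\ne\beta(S_e)$. Since $|S_e|<w$, we have $|N(X)|<w$. Also $\beta(N(X))\ne X$, since $\beta(S_e)\subseteq\beta(N(X))$. If $|S|=w$, this contradicts the hypothesis. If $|S|<w$, take $X=\beta(S)$. Then $X\subseteq\beta(S_e)$, which is again a contradiction.
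\end{proof}

\section{Crosses}\label{sec:crosses}

We start with the quarter-plane grid on $\mathbb N^2$, where $\mathbb N=\{0,1,\dots\}$. The first bound below is a well-known case of the isoperimetric inequality for grids \cite{WW,BL}.

\begin{lemma}\label{lem:quarter}
Let $U\subseteq\mathbb N^2$ be finite and non-empty, and let $t=|N(U)|$. Then $|U|\le\binom t2$. If $U$ is disconnected, then $|U|\le\binom{t-1}2$.
\end{lemma}

\begin{proof}
Let $D_j$ be the diagonal $x+y=j$, and let $u_j=|U\cap D_j|$. Put $\epsilon_j=1$ if $u_j>0$, and $\epsilon_j=0$ otherwise. The set $U\cap D_j$ has at least $u_j+\epsilon_j$ neighbours in $D_{j+1}$, so
\begin{equation}\label{eq:diag}
|N(U)\cap D_{j+1}|\ge u_j+\epsilon_j-u_{j+1}.
\end{equation}
Summing over $j\ge i$ gives $t\ge u_i+\sum_{j\ge i}\epsilon_j$. Hence the diagonals that meet $U$, taken from the last to the first, contain at most $t-1,t-2,\dots$ vertices of $U$. Thus $|U|\le\binom t2$.

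If $U$ is disconnected, then for some $l\ge1$ there is a vertex of $U\cap D_l$ with no neighbour in $U\cap D_{l-1}$. This improves \eqref{eq:diag} by one for $j=l-1$. It also gives a vertex of $N(U)$ in $D_{l-1}$, which the sum does not count when $i\ge l$. So $t-1\ge u_i+\sum_{j\ge i}\epsilon_j$ for every $i$, and the second bound follows.
\end{proof}

Let $\Gamma=P_b\cp P_c$ with $b\le c$, drawn with $b$ rows and $c$ columns. As in the standard bramble of $\Gamma$, a \emph{cross} is the union of a row and a column. If $|S|<b$, then some cross avoids $S$, and all such crosses lie in one component of $\Gamma-S$. Call it the \emph{main component}.

\begin{lemma}\label{lem:plane}
Let $S\subseteq V(\Gamma)$ and $s=|S|$.
\begin{enumerate}
\item[(i)] If $s<b$, then at most $\binom s2$ vertices of $\Gamma-S$ lie outside the main component.
\item[(ii)] If $s=b\ge3$ and $\Gamma-S$ has at least three components, then one component contains all but at most $\binom{b-1}2+1$ vertices of $\Gamma-S$.
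\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that some cross avoids $S$. Let $U$ be the set of vertices of $\Gamma-S$ outside the component of this cross. Deleting the cross leaves at most four rectangles, each containing a corner of $\Gamma$. Let $U_1,\dots,U_r$ be the non-empty intersections of $U$ with these rectangles, and let $t_i=|N(U_i)|$.

The set $N(U_i)$ lies in $S$ and in the same rectangle as $U_i$. So $\sum_it_i\le s$, and Lemma~\ref{lem:quarter} applies to each $U_i$, with its corner as the origin. In particular $t_i\ge2$. Hence $|U|\le\sum_i\binom{t_i}2\le\binom s2$, which proves (i). Under the hypothesis of (ii), $U$ is disconnected. If $r=1$, then $|U|\le\binom{b-1}2$. If $r\ge2$, then $|U|\le\binom22+\binom{b-2}2$ by convexity. Both bounds suffice.

It remains to prove (ii) when every cross meets $S$. Then $S$ meets every row, or $b=c$ and $S$ meets every column. By symmetry, assume that each row contains exactly one vertex of $S$. This vertex cuts its row into a left part and a right part.

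Suppose both parts are non-empty in each of the rows $2,\dots,b-1$. Then the left parts of all rows together form a connected set, and so do the right parts. This leaves at most two components. So for some $j$ with $2\le j\le b-1$, row $j$ lies in $K\cup S$ for a single component $K$.

Let $\ell_i$ be the number of vertices in row $i$ outside $K\cup S$. No such vertex is adjacent to $K$, so $\ell_{i\pm1}\le\ell_i+1$. Since $\ell_j=0$,
\[
\sum_i\ell_i\le\binom j2+\binom{b-j+1}2\le1+\binom{b-1}2.\qedhere
\]
\end{proof}

\section{The Three-Dimensional Grid}\label{sec:three}

Let $G$ be as in Theorem~\ref{thm:three}, and let $w$ be the claimed value. We prove the lower bound first.

If $b=2$, then $G$ contains $C_4\cp P_3$. Contracting the two end cycles of this subgraph gives the octahedron, which is $4$-regular, so $\tw(G)\ge4=w$. We may therefore assume $b\ge3$. By passing to a subgraph, we may also assume $c\le a+b-2$.

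Let $m=a+b-c-2$, so that $0\le m\le b-2$. Regard $G$ as a sequence of \emph{slices} $\Gamma_1,\dots,\Gamma_a$, each a copy of $P_b\cp P_c$. For $X\subseteq V(G)$, write $X_i=X\cap V(\Gamma_i)$. Put
\[
p=\lfloor m/2\rfloor+1,\qquad q=a-\lceil m/2\rceil,\qquad\kappa=q-p+1=c-b+2,\qquad\tau=\binom{b-1}2.
\]
The $\kappa\ge2$ indices $p,\dots,q$ are \emph{central}. For each index $i$, let $i^*$ be the nearest central index, and let $\delta_i=|i-i^*|$. The \emph{quota} of $\Gamma_i$ is $t_i=b-\delta_i$. Direct calculation gives
\begin{equation}\label{eq:id1}
\sum_{i=1}^at_i=w,\qquad bc=2\tau+\kappa b+b-2.
\end{equation}
Since $\tau-\binom{t_i-1}2=\sum_{j=1}^{\delta_i}(b-1-j)$, we also have
\begin{equation}\label{eq:id2}
\binom{t_i-1}2+\sum_lt_l=\tau+\delta_i,
\end{equation}
where $l$ runs from $i$ towards $i^*$, including $i$ and excluding $i^*$. The sum is empty when $i$ is central.

Call $\Gamma_i$ \emph{deficient for $S$} if $|S_i|<t_i$. In that case $\Gamma_i-S_i$ has a main component. By Lemma~\ref{lem:plane}(i), its other components contain at most $\binom{t_i-1}2$ vertices in total.

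\begin{lemma}\label{lem:haven}
If $|S|<w$, then some slice is deficient for $S$, and the main components of all deficient slices lie in one component $\beta(S)$ of $G-S$. The map $\beta$ is a haven of order $w$.
\end{lemma}

\begin{proof}
A deficient slice exists by \eqref{eq:id1}. Say that two deficient slices \emph{disagree} if their main components lie in different components of $G-S$. We claim that if $\Gamma_i$ and $\Gamma_j$ disagree and $i<j$, then
\begin{equation}\label{eq:pair}
\sum_{l=i}^j(|S_l|-t_l)\ge0.
\end{equation}

Consider the $bc$ disjoint straight paths from $\Gamma_i$ to $\Gamma_j$. Each of them meets $S$ or has an end in a non-main component. So
\[
\sum_{l=i}^j|S_l|\ge bc-\binom{t_i-1}2-\binom{t_j-1}2.
\]
We show that the right side is at least $\sum_{l=i}^jt_l$. Replacing $i$ by $\min(i,p)$ and $j$ by $\max(j,q)$ can only make this harder, so assume $i\le p$ and $j\ge q$. By \eqref{eq:id1} and \eqref{eq:id2}, the right side then equals
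\[
\sum_{l=i}^jt_l+(b-2-\delta_i-\delta_j).
\]
Since $\delta_i+\delta_j\le m\le b-2$, the claim follows.

Suppose that some two deficient slices disagree. Let $\Gamma_i$ and $\Gamma_j$ be the first and last deficient slices. If they disagree, then \eqref{eq:pair} holds. Otherwise some deficient $\Gamma_h$ with $i<h<j$ disagrees with both. Adding the inequalities for $(i,h)$ and $(h,j)$ counts the negative term $|S_h|-t_h$ twice, so \eqref{eq:pair} again holds. No slice outside the range from $i$ to $j$ is deficient. Hence $|S|\ge w$, a contradiction.

Finally, let $S\subseteq S'$ and $|S'|<w$. A slice that is deficient for $S'$ is deficient for $S$, and a cross that avoids $S'$ avoids $S$. So $\beta(S')\subseteq\beta(S)$.
\end{proof}

\begin{lemma}\label{lem:tight}
If $|S|=w$, then some component $X$ of $G-S$ satisfies $N(X)=S$ or $\beta(N(X))=X$.
\end{lemma}

\begin{proof}
Suppose not. If some slice is deficient for $S$, let $X$ be the component of $G-S$ that contains its main component. Then $N(X)\subsetneq S$, and the same slice shows that $\beta(N(X))=X$. So no slice is deficient for $S$, and $|S_i|=t_i$ for every $i$.

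For each component $X$ of $G-S$, fix an index $i$ with $N(X)_i\ne S_i$, and call $i^*$ the \emph{base} of $X$. The slice $\Gamma_i$ is deficient for $N(X)$. Its main component avoids $X$, because $\beta(N(X))\ne X$. Thus
\[
|X_i|\le\binom{t_i-1}2\qquad\text{and}\qquad|N(X)_i|\le t_i-1.
\]
For every $l$, each vertex of $X_{l\pm1}$ has its neighbour in $\Gamma_l$ inside $X\cup N(X)$. So $|X_{l\pm1}|\le|X_l|+|N(X)_l|\le|X_l|+t_l$. Apply this from $i$ to a central index $j$, and use \eqref{eq:id2}. This gives
\begin{equation}\label{eq:sharp}
|X_j|\le\tau+b|j-i^*|+\delta_i-1\qquad\text{if }j\ne i.
\end{equation}
If $j=i$, then $|X_j|\le\tau$. Since $\delta_i\le\lceil m/2\rceil\le(b-1)/2$ and $b\ge3$, in both cases
\begin{equation}\label{eq:crude}
|X_j|\le\tau+b|j-i^*|+\tfrac12(b-3).
\end{equation}

Each central slice has $T=bc-b=2\tau+\kappa b-2$ vertices outside $S$. Let $h=\lfloor\kappa/2\rfloor\ge1$ and $j=p+h$. Every central index is within distance $h$ of $j$. We claim that every component $X$ satisfies
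\begin{equation}\label{eq:small}
|X_j|<T-\tau-1=\tau+\kappa b-3.
\end{equation}
If $\kappa=2h+1$, this follows from \eqref{eq:crude}. If $\kappa=2h$ and $i^*\ne p$, then $|j-i^*|\le h-1$, and it again follows from \eqref{eq:crude}. If $\kappa=2h$ and $i^*=p$, then $j\ne i$ and $\delta_i\le\lfloor m/2\rfloor\le(b-2)/2$. So \eqref{eq:sharp} gives $|X_j|\le\tau+hb+b/2-2<\tau+2hb-3$. This proves \eqref{eq:small}.

By Lemma~\ref{lem:plane}(ii) and \eqref{eq:small}, $\Gamma_j-S_j$ has exactly two components, and they lie in different components $X,Y$ of $G-S$. So $|X_j|+|Y_j|=T$.

If $\kappa=2h+1$, then \eqref{eq:crude} gives $|X_j|+|Y_j|\le2\tau+2hb+b-3<T$. Hence $\kappa=2h$. If $X$ or $Y$ has a base other than $p$, then \eqref{eq:crude} gives $|X_j|+|Y_j|\le2\tau+(2h-1)b+b-3<T$. Hence both have base $p$.

Now consider the central slice $\Gamma_{j-1}$. Each of its $T$ vertices outside $S$ lies in $X\cup Y$, or is adjacent to one of the $b$ vertices of $S_j$. By \eqref{eq:crude},
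\[
T\le2\Big(\tau+(h-1)b+\tfrac12(b-3)\Big)+b=T-1,
\]
a contradiction.
\end{proof}

Lemmas~\ref{lem:upgrade}, \ref{lem:haven} and~\ref{lem:tight} imply:

\begin{corollary}\label{cor:lower}
Every grid $G$ as in Theorem~\ref{thm:three} satisfies $\tw(G)\ge w$.
\end{corollary}

The matching upper bound is due to Otachi and Suda \cite{OS}. We include a proof, since the construction is needed again in Section~\ref{sec:path}.

Give a $d$-dimensional grid non-negative integer coordinates, with a corner at the origin and unit vectors $\mathbf e_1,\dots,\mathbf e_d$. The \emph{level} of a vertex is the sum of its coordinates. The \emph{simplicial order} $v_1,v_2,\dots$ lists the vertices by increasing level, and lists each level in decreasing lexicographic order \cite{BL}. Let $I_n=\{v_1,\dots,v_n\}$. The bags $\{v_n\}\cup N(I_n)$ form a path decomposition of width $\max_n|N(I_n)|$.

If the last coordinate of $v$ is positive, then $v-\mathbf e_d$ is the earliest neighbour of $v$. Hence
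\begin{equation}\label{eq:line}
v-\mathbf e_d\in I_n\quad\text{for every }v\in N(I_n)\text{ whose last coordinate is positive.}
\end{equation}

\begin{lemma}\label{lem:upper}
Every grid $G$ as in Theorem~\ref{thm:three} satisfies $\pw(G)\le w$.
\end{lemma}

\begin{proof}
Use coordinates $(x,y,z)$, so that $x$ is constant on each slice. Say $v_n$ has level $r$ and first coordinate $x_0$. By \eqref{eq:line}, $N(I_n)$ has at most one vertex on each line in the $z$-direction. So it has at most $b$ vertices in each slice, which proves $\pw(G)\le ab$.

Now let $c<a+b-2$. In a slice with $x>x_0$, the set $N(I_n)$ lies on the diagonal $y+z=r+1-x$. In a slice with $x<x_0$, it lies on the diagonal $y+z=r-x$. These are $a-1$ different diagonals of $P_b\cp P_c$. That grid has $\kappa-1$ diagonals of size $b$, and two of each smaller positive size. Its $a-1$ largest diagonals therefore have total size $\sum_it_i-b=w-b$. Adding at most $b$ vertices for the slice $x=x_0$ gives $|N(I_n)|\le w$.
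\end{proof}

Theorem~\ref{thm:three} follows from Corollary~\ref{cor:lower} and Lemma~\ref{lem:upper}.

\section{Separators of Products of Connected Graphs}\label{sec:product}

We prove Theorem~\ref{thm:product} by induction on the dimension, replacing each slice by a real interval. Lemma~\ref{lem:sum} below is a fractional form of the compression method of \cite{BL}. The treatment of three or more components is in Lemma~\ref{lem:main}.

A \emph{profile} is a symmetric log-concave sequence $L=(L_0,\dots,L_R)$ of positive numbers. Let $N=\sum_rL_r$. Let $V\colon\mathbb R\to[0,N]$ be the continuous function that has slope $L_r$ on $[r,r+1]$ for $0\le r\le R$, and is constant to the left and right of $[0,R+1]$.

A \emph{step} is an interval $[V(t),V(t+1)]$ with $t\in\mathbb R$. Reflection in $N/2$ maps steps to steps. The length of a step is non-decreasing for $t\le R/2$. The \emph{central step}, with $t=R/2$, has centre $N/2$ and length $\max_rL_r$.

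A closed subinterval of $[0,N]$ is \emph{wide} if it contains a step. In that case it contains a step that starts at its left end. Since $V$ is monotone, no wide interval lies in the interior of a step. Write $J(z,s)$ for the closed interval with centre $N/2+z$ and length $s$.

\begin{lemma}\label{lem:slide}
Suppose that $J(z,s)$ is wide and $|z'|\ge|z|$.
\begin{enumerate}
\item[(i)] If $|z'|\le(N-s)/2$, then $J(z',s)$ is wide.
\item[(ii)] If $J(z',s')$ is a step, then $s\ge s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume $z'\le z\le0$. Take a step in $J(z,s)$ that starts at its left end. Its centre is at most $N/2$, so it has $t\le R/2$. Decrease $t$ until the step starts at the left end of $J(z',s)$. This does not increase its length.

For (ii), if $s<s'$, then $J(z',s)$ is wide by (i), yet lies in the interior of a step.
\end{proof}

Let $L^{(k)}$ be the sequence of coefficients of $(\sum_rL_rx^r)(1+x+\dots+x^{k-1})$. Convolution preserves symmetry and log-concavity, so $L^{(k)}$ is a profile. Its function is $\sum_{i=0}^{k-1}V(t-i)$. Thus its steps are the sums of $k$ consecutive steps of $L$. When we say that $J(z,s)$ is wide for $L^{(k)}$, its centre is $kN/2+z$.

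\begin{lemma}\label{lem:sum}
If $J(z_1,s_1),\dots,J(z_k,s_k)$ are wide for $L$ and have connected union, then $J(\sum_iz_i,\sum_is_i)$ is wide for $L^{(k)}$.
\end{lemma}

\begin{proof}
Write the intervals as $[V(t_i),b_i]$, where $b_i\ge V(t_i+1)$ and $t_1\le\dots\le t_k$. Put
\[
F(t_1,\dots,t_k)=\sum_{i=1}^{k-1}V\big(\max(t_i+1,t_{i+1})\big)+V(t_k+1).
\]
Each of $b_{i+1},\dots,b_k$ is at least the $i$th term of $F$. So is $\max(b_1,\dots,b_i)$, because the union is connected. Hence the $i$th smallest right end is at least the $i$th term, and $\sum_ib_i\ge F$. It therefore suffices to find $\gamma\in[t_1-k,t_k]$ with
\begin{equation}\label{eq:ramp}
\sum_{i=1}^kV(\gamma+i)=\sum_{i=1}^kV(t_i)\qquad\text{and}\qquad\sum_{i=1}^kV(\gamma+i+1)\le F(t_1,\dots,t_k).
\end{equation}

The existence of such a $\gamma$ is preserved under uniform limits of $V$. So we may extend the profile by $L_{-j}=L_{R+j}=\varepsilon^jL_0$ for $j\ge1$, where $\varepsilon>0$ is small. The extended sequence is still log-concave. Now $V$ is strictly increasing. The function $\psi$ defined by $\psi(V(t))=V(t+1)$ is concave, since its slopes $L_{r+1}/L_r$ are non-increasing.

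Consider the non-decreasing vectors in $[t_1,t_k]^k$ that have the same value of $\sum_iV(t_i)$ and no larger value of $F$. They form a compact set. Replace $(t_1,\dots,t_k)$ by one that minimises $\sum_iiV(t_i)$.

Suppose that $t_{i+1}>t_i+1$ for some $i$. Increase $t_i$ and decrease $t_{i+1}$ slightly, so that $V(t_i)$ and $V(t_{i+1})$ change by the same amount $\eta>0$. The $i$th term of $F$ falls by $\eta$. The previous term rises by at most $\eta$, and no other term rises. This contradicts minimality.

Hence $t_{i+1}\le t_i+1$ for all $i$, and $F=\sum_i\psi(V(t_i))$. Choose $\gamma$ to satisfy the equality in \eqref{eq:ramp}. The numbers $t_i-(\gamma+i)$ are non-increasing in $i$. So the differences $V(t_i)-V(\gamma+i)$, which sum to zero, are first non-negative and then non-positive. Thus $(V(\gamma+i))_i$ majorises $(V(t_i))_i$. Karamata's inequality for the concave function $\psi$ gives the inequality in \eqref{eq:ramp}.
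\end{proof}

\begin{lemma}\label{lem:main}
Let $G$ be as in Theorem~\ref{thm:product}, and let $S\subseteq V(G)$. Let $T$ be the order of $G-S$, and let $M$ be the largest order of a component of $G-S$, with $M=0$ if $T=0$. Then
\[
J\big(\max(0,M-T/2),\,|S|\big)
\]
is wide for the profile formed by the coefficients of \eqref{eq:poly}.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $G$ is a single vertex and the interval is $[0,1]$ or $\{1\}$. Both are steps. The case $T=0$ is also trivial.

Write $G=G'\cp H$, where $H=G_d$ has $k$ vertices. Let $L$ be the profile of $G'$ and let $N=|V(G')|$, so that $G$ has profile $L^{(k)}$. For $v\in V(H)$, let $G'_v$ be the copy of $G'$ at $v$, and let $s_v=|S\cap V(G'_v)|$. For each component $Z$ of $G-S$, put
\[
z_v(Z)=|Z\cap V(G'_v)|-\tfrac12(N-s_v).
\]
At most one $Z$ has $z_v(Z)>0$. If there is one, call it the \emph{colour} of $v$ and put $e_v=z_v(Z)$. Otherwise put $e_v=0$. Then $z_v(Z)\le-e_v$ whenever $Z$ is not the colour of $v$. By induction and Lemma~\ref{lem:slide}(i),
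\begin{equation}\label{eq:wide}
J(z,s_v)\text{ is wide whenever }e_v\le|z|\le\tfrac12(N-s_v).
\end{equation}

Call a real vector $(z_v)_{v\in V(H)}$ \emph{valid} if the intervals $J(z_v,s_v)$ are wide and have connected union. By Lemma~\ref{lem:sum}, $J(\sum_vz_v,|S|)$ is then wide for $L^{(k)}$. Since $H$ is connected, the union is connected provided that
\begin{equation}\label{eq:strip}
|z_u-z_v|\le\tfrac12(s_u+s_v)\qquad\text{for all }uv\in E(H).
\end{equation}

If $uv\in E(H)$, then each vertex of $Z$ in $G'_u$ has its neighbour in $G'_v$ inside $Z\cup S$, and vice versa. It follows that $z(Z)$ satisfies \eqref{eq:strip}. So $z(Z)$ is valid, and its entries sum to $|Z|-T/2$. This proves the lemma if $M\ge T/2$. From now on assume $M<T/2$. We must show that $J(0,|S|)$ is wide, or equivalently that $|S|\ge W$.

For a component $Z$, define $y_v(Z)=e_v$ if $v$ has colour $Z$, and $y_v(Z)=-e_v$ otherwise. To see that $y(Z)$ satisfies \eqref{eq:strip}, let $uv\in E(H)$. If $u$ and $v$ have the same colour $Y$, then $|y_u(Z)-y_v(Z)|=|z_u(Y)-z_v(Y)|$. If $u$ has colour $Y$ and $v$ does not, then $e_u+e_v\le z_u(Y)-z_v(Y)$. If neither has a colour, then both entries are zero.

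The vectors $y(Z)$ and $z(Z)$ agree at vertices of colour $Z$, and elsewhere both are at most $-e_v$. By \eqref{eq:wide} and \eqref{eq:strip}, all their convex combinations are valid. The sum of $z(Z)$ is negative. So if the sum of $y(Z)$ is non-negative, some valid vector has sum zero, and we are done.

We may thus assume that every $y(Z)$ has negative sum. In particular, some vertex is coloured, and
\begin{equation}\label{eq:minority}
e_v<\sum_{u\ne v}e_u\qquad\text{for every }v\in V(H).
\end{equation}
Call $e_v+s_v/2$ the \emph{reach} of $v$. Let $v_0$ have the greatest reach among the coloured vertices, and let $Z$ be its colour.

Start with the vector $y(Z)$, and repeat the following while the sum is negative. Among the vertices with a negative entry, take a vertex $j$ whose interval has the smallest right end, and change its entry from $-e_j$ to $e_j$. We claim that at each change the intervals of the vertices other than $j$ have connected union, and that the vector remains valid.

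By \eqref{eq:minority}, some vertex $j'\ne j$ also has a negative entry. Let $x$ be the right end of the interval of $j$ before the change. Consider another interval that meets this one but does not contain $x$. It ends before $x$, so it has a non-negative entry, and its right end lies in $[N/2,x]$. The interval of $j'$ contains $[N/2,x]$. So every interval that meets the interval of $j$ either contains $x$, or meets an interval other than that of $j$ which contains $x$. Hence the union of the other intervals is connected. This union contains a point to the left of $N/2$, and it contains the right end of the interval of $v_0$. So it contains the right end of the new interval of $j$. This proves the claim.

Consider the last change, and let $\sigma$ be the sum of the entries other than that of $j$. Then $\sigma-e_j<0\le\sigma+e_j$, so $|\sigma|\le e_j$. By Lemma~\ref{lem:sum}, $J(\sigma,|S|-s_j)$ is wide for $L^{(k-1)}$.

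The central step of $L^{(k)}$ is the sum of $k$ consecutive steps of $L$. Their union has centre $N/2$ and length $W$. Let $J(e^*,s^*)$ be the last of these steps, so that $e^*\ge0$ and $e^*+s^*/2=W/2$. The other $k-1$ steps sum to the step $J(-e^*,W-s^*)$ of $L^{(k-1)}$.

If $e_j\le e^*$, then Lemma~\ref{lem:slide}(ii) gives both $s_j\ge s^*$ and $|S|-s_j\ge W-s^*$. Hence $|S|\ge W$.

If $e_j>e^*$, then $j$ has reach at least $W/2$, since otherwise the wide interval $J(e_j,s_j)$ lies in the interior of the step $J(e^*,s^*)$. So $v_0$ also has reach at least $W/2$. Just before the last change, the connected union of the intervals therefore extends at least $W/2$ on each side of $N/2$. The lengths of the intervals sum to $|S|$, so again $|S|\ge W$.
\end{proof}

If no component of $G-S$ contains more than half of its vertices, then $J(0,|S|)$ is wide by Lemma~\ref{lem:main}, and so $|S|\ge W$. Robertson and Seymour \cite{RS} showed that every graph $G$ has a set $S$ of at most $\tw(G)+1$ vertices such that each component of $G-S$ has at most $\frac12|V(G)\setminus S|$ vertices. Theorem~\ref{thm:product} follows.

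\section{Path Decompositions of the $d$-Dimensional Grid}\label{sec:path}

Let $G$ and $W$ be as in Theorem~\ref{thm:grid}, and put $W'=W(k_1,\dots,k_{d-1})$.

\begin{lemma}\label{lem:pwd}
$\pw(G)\le W+W'$.
\end{lemma}

\begin{proof}
Use the simplicial order, and say $v_n$ has level $r$. Then $N(I_n)$ lies in levels $r$ and $r+1$. Consider its vertices $v$ of level $r+1$. At most $W'$ of them have last coordinate zero. By \eqref{eq:line}, the map $v\mapsto v-\mathbf e_d$ sends the others injectively to vertices of level $r$ inside $I_n$. The vertices of $N(I_n)$ of level $r$ lie outside $I_n$. Since level $r$ has at most $W$ vertices, $|N(I_n)|\le W+W'$.
\end{proof}

\begin{lemma}\label{lem:ratio}
$W\ge\frac12k_{d-1}W'$.
\end{lemma}

\begin{proof}
Let $\ell=k_{d-1}$, and let $f$ be the product of the first $d-2$ factors of \eqref{eq:poly}. Then $W'$ is a sum of $\ell$ consecutive coefficients of $f$. The product of the last two factors has $\ell$ consecutive coefficients that are each at least $\ell/2$, because this holds for $(1+x+\dots+x^{\ell-1})^2$ and $k_d\ge\ell$. So some coefficient of \eqref{eq:poly} is at least $\ell W'/2$.
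\end{proof}

Lemmas~\ref{lem:pwd} and~\ref{lem:ratio} give $\pw(G)\le(1+2/k_{d-1})W$. Together with Theorem~\ref{thm:product}, this proves Theorem~\ref{thm:grid}.

\end{document}
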